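\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\medskip\noindent{\bf Proof.}\ \ }
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\RR}{{\mathbf R}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\FF}{{\mathbf F}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\tC}{{\tilde C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Quaternionic Pryms and the polarization identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Geemen and Verra proved that the general member of a certain
$6$-dimensional family of abelian $8$-folds with quaternion multiplication is a
Prym variety, and deduced the Hodge conjecture for the very general member.
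We give a short proof. On a cover of a union of four lines, the codifferential
of the Prym map is given by the functions $|x|^2$, $|y|^2$ and $|y-\lambda x|^2$,
$\lambda=1,i,j,k$, of two quaternions $x,y$. These are linearly independent by
the polarization identity.
\end{abstract}

\maketitle

Let $\tC\to C$ be an unramified Galois cover of a complex curve of genus three
whose group is the quaternion group $Q$. The Prym variety of
$\tC\to\tC/\{\pm1\}$ is a principally polarized $8$-fold with an action of $Q$.
Its deformations, as a polarized abelian variety with $Q$-action, form a
$6$-dimensional family. The main theorem of van Geemen and Verra \cite{vGV}
says that the general member of this family is again such a Prym variety, and
that all Hodge classes on the very general member are algebraic. We reprove
these statements as Theorem \ref{dominant} and Corollary \ref{hodge}.

The central point is that the Prym map has maximal rank somewhere. In
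\cite{vGV} this is shown at covers which lie in the Jacobian of $y^2=x^5-x$.
They are found using the secant variety of the tricanonical curve. A very
ampleness result on the Kummer surface gives a Prym-canonical embedding of the
genus $9$ quotient curve. Its projective normality is then proved by writing it
as an intersection of two scrolls and using a free resolution. We know of no
other proof of dominance; the related work of Donagi and Livn\'e \cite{DL} is
mainly about genus two, and Markman's results on Weil classes \cite{M} concern
dimensions four and six.

In section \ref{prym} we replace all of these steps by a computation of residues
on a graph with four vertices. Degeneration to unions of lines is a classical
way to compute the rank of a map on sections, see \cite{CHM}, and \cite{CF} for
Prym-canonical bundles. Quadratic forms attached to the edges of a dual graph are
familiar from degenerations of Prym varieties, see \cite{FS}. Our contribution is
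to apply these ideas to the quaternionic cover, with a graph for which the rank
is evident.

The other sections contain no essentially new ideas. We give short proofs there,
also of the theorems of Schoen \cite{S} and Abdulali \cite{A} in the cases quoted
in \cite{vGV}, so that the whole argument rests on textbook facts. The proof in
section \ref{covers} is that of \cite{DL}. The cycles in section \ref{weil} are
Schoen's, and we detect them by a variant of the argument of Patel and Zhang
\cite{PZ}. We neither use nor reprove the projective normality theorem of
\cite{vGV}, or the results on subfamilies in the last two sections of that paper.

\section{Quaternionic covers}\label{covers}

\subsection{Definitions.}
We write $\HH$ for the real quaternions, $F\subset\HH$ for those with rational
coefficients, and $Q=\{\pm1,\pm i,\pm j,\pm k\}$. A quaternionic cover is a
connected unramified Galois cover $\pi:\tC\to C$ with group $Q$. Let
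$\cM_{g,Q}$ be the moduli space of these covers with $C$ smooth and projective
of genus $g\geq2$. It is finite over $\cM_g$. The next proposition serves only to
show that, for a given $g$, there is a single family to consider.

\subsection{Proposition.}\label{irr}
The space $\cM_{g,Q}$ is irreducible.

\ts
Teichm\"uller space is a connected manifold. So it is enough to find, for each
surjection $\varphi:\pi_1(C)\to Q$, standard generators $a_r,b_r$ such that
$\varphi(a_1)=i$, $\varphi(a_2)=j$ and $\varphi$ is trivial on the others.
Recall that the mapping class group of a genus $h$ surface with at most one
boundary circle maps onto $Sp(2h,\ZZ)$ (\cite{FM}, Chapter 6). The latter group
maps onto $Sp(2h,\FF_2)$ and is transitive on primitive vectors, hence on
surjections $\ZZ^{2h}\to\ZZ/4\ZZ$.

Write $\varphi=\pm i^{\xi}j^{\eta}$ with independent classes
$\xi,\eta\in H^1(C,\FF_2)$. Applying $\varphi$ to $\prod[a_r,b_r]=1$ gives
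$(-1)^{\xi\cdot\eta}=1$. By Witt's theorem we may therefore assume that
$\varphi(a_1)=\pm i$, $\varphi(a_2)=\pm j$ and that the other generators map to
$\pm1$. Cut $C$ along $[a_1,b_1]$. The fundamental groups of the two pieces map
onto $\langle i\rangle$ and $\langle j\rangle$, both cyclic of order four. The
transitivity recalled above, used on each piece, gives the required generators.
\qed

\section{Quaternionic Pryms}

\subsection{The Prym variety.}\label{abelprym}
Put $n=2g-2$. The curves $\tC$ and $\tC/\{\pm1\}$ have genus $4n+1$ and $2n+1$.
Thus the Prym variety $P$ of this double cover, the quaternionic Prym, has
dimension $2n$. The group $Q$ acts on $P$ and preserves its principal
polarization $E$. Since $-1\in Q$ acts as $-1$, we have
$F\subset End(A)\otimes\QQ$ for $A=P$ and for all its deformations with
$Q$-action. The Abel--Prym map $\psi:\tC\to P$ induces a $Q$-equivariant
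isomorphism
$$
\psi^*:H^1(P,\CC)\longrightarrow H^1(\tC,\CC)^-,
$$
where the minus sign denotes the subspace on which $-1\in Q$ acts as $-1$.

\subsection{Moduli.}\label{moduli}
Fix one quaternionic Prym. Its period lattice gives an inclusion
$Q\subset Sp(4n,\ZZ)$. Let $\cD$ be the fixed locus of $Q$ in the Siegel space.
It parametrizes the deformations $A_\tau$ of $(P,E)$ with $Q$-action. It is a
complex submanifold, and it is connected because two points of the Siegel space
are joined by a unique geodesic.

Let $U$ be the two-dimensional irreducible complex representation of $Q$, the
only one on which $-1$ acts as $-1$. Then $\wedge^2U$ is trivial and
$(S^2U)^Q=0$. We have $H^{1,0}(A_\tau)\cong\CC^n\otimes U$, so
$$
T^*_\tau\cD=\bigl(S^2(\CC^n\otimes U)\bigr)^Q\cong\wedge^2\CC^n,
\qquad \dim\cD=n(n-1)/2 .
$$
The image of $\cD$ in the moduli space with level three structure is a connected
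component of the fixed locus of $Q$. Hence its image $\cS$ in the moduli space
$\cA_{2n}$ of principally polarized abelian varieties is an irreducible closed
subvariety of dimension $n(n-1)/2$. By Proposition \ref{irr}, the Prym map is a
morphism
$$
q:\cM_{g,Q}\longrightarrow\cS .
$$
For $g=3$ both spaces have dimension $6$.

\section{The Prym map is dominant in genus three}\label{prym}

\subsection{The differential.}\label{diff}
Let $\pi:\tC\to C$ be a quaternionic cover of a smooth or nodal curve. For a
section $\alpha$ of the dualizing sheaf $\omega_\tC$, put
$$
\Tr(\alpha^2)=\sum_{\gamma\in Q}\gamma^*\alpha^2\ \in\
H^0(\omega_\tC^{\otimes2})^Q=H^0(\omega_C^{\otimes2}).
$$
Suppose that $C$ is smooth. A first order deformation $\kappa\in H^1(T_C)$
induces the deformation $\pi^*\kappa$ of $\tC$. By the usual formula for the
derivative of the periods of a curve, the resulting deformation of $P$ is, up to
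a non-zero constant, the quadratic form
$$
\alpha\longmapsto\langle\pi^*\kappa,\alpha^2\rangle
=\langle\kappa,\Tr(\alpha^2)\rangle\qquad(\alpha\in H^0(\omega_\tC)^-),
$$
where the brackets denote Serre duality. So the period map from the deformation
space of $C$ to $\cD$ has injective differential if these $\Tr(\alpha^2)$ span
$H^0(\omega_C^{\otimes2})$. In genus three we need six independent ones. We first
find them on a nodal curve.

\subsection{A cover of four lines.}\label{graph}
Consider the trivalent graph with vertices $a,b,c,d$ and the six oriented edges
below. Each edge $e$ has a label $\lambda_e\in Q$. The last column, in which
$x,y\in\HH$ are arbitrary, will be used to write down differentials.
$$
\begin{array}{c|c|c|l}
e& &\lambda_e& z_e\\ \hline
1&b\to a&1&x\\
2&c\to d&1&y\\
3&a\to c&1&(1-i)^{-1}(y-ix)\\
4&a\to c&i&(1-i)^{-1}(x-y)\\
5&b\to d&j&(k-j)^{-1}(y-kx)\\
6&b\to d&k&(k-j)^{-1}(jx-y)
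\end{array}
$$
Let $L$ be the disjoint union of four copies of $\PP^1$, one for each vertex.
For each edge $e$ choose a point $s_e$ on the line of its source and a point
$t_e$ on the line of its target, all twelve points being distinct. Define
$$
C_0=L\big/\bigl(s_e\sim t_e\bigr),\qquad
\tC_0=(Q\times L)\big/\bigl((\gamma\lambda_e,s_e)\sim(\gamma,t_e)\bigr).
$$
Then $C_0$ is a stable curve of genus $6-4+1=3$. The group $Q$ acts freely on
$\tC_0$ by left multiplication, with quotient $C_0$. The edges $1,2,3$ form a
spanning tree with trivial labels and the remaining labels generate $Q$, so
$\tC_0$ is connected.

\subsection{Lemma.}\label{six}
There are $\alpha_1,\ldots,\alpha_6\in H^0(\omega_{\tC_0})^-$ for which the
$\Tr(\alpha_r^2)$ are linearly independent.

\ts
The quaternions in the table satisfy
$$
z_3+z_4=z_1,\qquad z_1+z_5+z_6=0,\qquad z_2=z_3+iz_4,\qquad 0=z_2+jz_5+kz_6 .
$$
In other words, at each vertex the sum of the $z_e$ over the outgoing edges
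equals the sum of the $\lambda_ez_e$ over the incoming edges. Hence the numbers
$$
\re(\gamma z_e)\quad\mbox{at }(\gamma,s_e),\qquad\quad
-\re(\gamma\lambda_ez_e)\quad\mbox{at }(\gamma,t_e)
$$
add up to zero on each line of $Q\times L$. They are thus the residues of a unique
$1$-form $\alpha_{x,y}$ with at most simple poles at these points and no other
poles. The residues are opposite at points which are glued, and they change
sign under $\gamma\mapsto-\gamma$. Therefore
$\alpha_{x,y}\in H^0(\omega_{\tC_0})^-$.

In a local coordinate $\zeta$ centered at $s_e$, the coefficient of
$({\rm d}\zeta/\zeta)^2$ in $\Tr(\alpha_{x,y}^2)$ is
$\sum_{\gamma\in Q}\re(\gamma z_e)^2=2|z_e|^2$. For $e=1,\ldots,6$ this gives
$$
2|x|^2,\quad 2|y|^2,\quad |y-ix|^2,\quad |y-x|^2,\quad |y-kx|^2,\quad |y-jx|^2 .
$$
By the polarization identity
$$
|y-\lambda x|^2=|x|^2+|y|^2-2\re(\lambda x\bar y)\qquad(\lambda=1,i,j,k),
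$$
these six functions on $\HH^2$ have the same span as $|x|^2$, $|y|^2$ and the
four coordinates of $x\bar y$. So they are linearly independent. Their vectors of
values therefore span $\CC^6$, and we choose six pairs $(x,y)$ which give a basis.
\qed

\subsection{Theorem.}\label{dominant}
For $g=3$, the periods of quaternionic Pryms fill a non-empty open subset of
$\cD$, and the image of $q$ contains a Zariski dense open subset of the
$6$-dimensional variety $\cS$.

\ts
Choose a smoothing $\cC\to\Delta$ of the stable curve $C_0$ over a disc. After
shrinking $\Delta$, the curve $C_0$ is a deformation retract of $\cC$. So $\tC_0$
extends to an unramified $Q$-cover $\tilde\cC\to\cC$. Its fibers $\tC_t$ are
connected, by semicontinuity of $h^0(\cO)$. Thus $h^0(\omega_{\tC_t})=17$ for all
$t$, and by Grauert's theorem the forms $\alpha_r$ of Lemma \ref{six} extend to
sections of $\omega_{\tilde\cC/\Delta}$. We replace the extensions by their
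anti-invariant parts under $-1\in Q$.

The six sections $\Tr(\alpha_r^2)$ are independent on $C_0$, hence on $C_t$ for
small $t\neq0$. There they form a basis of $H^0(\omega_{C_t}^{\otimes2})$. By
\ref{diff}, and since $\dim\cD=6$, the period map is a local isomorphism to $\cD$
at $C_t$. The image of $q$ is then a constructible subset of dimension $6$ of the
irreducible variety $\cS$, which gives the last statement.
\qed

\section{Weil classes and quaternion classes}\label{weil}

\subsection{Definitions.}\label{classes}
For the moment $g\geq2$ is arbitrary. Let $A=A_\tau$ with $\tau\in\cD$. Write
$H^1(A,\CC)=M\otimes U$, where $Q$ acts trivially on $M$; this does not depend on
$\tau$. Choose a basis $m_1,\ldots,m_{2n}$ of $M$ and put
$$
w(u)=(m_1\otimes u)\wedge\ldots\wedge(m_{2n}\otimes u)\in H^{2n}(A,\CC)
\qquad(u\in U).
$$
Let $u_\pm\in U$ be eigenvectors of $i^*$ with eigenvalues $\pm\sqrt{-1}$. The
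plane spanned by $w(u_+)$ and $w(u_-)$ is defined over $\QQ$, and its rational
elements are the Weil classes for $\QQ(i)$. Their pull-backs by the elements of
$F$ span the space of quaternion classes $W_F\subset H^{2n}(A,\QQ)$.

The map $w$ is a homogeneous polynomial map and $x^*w(u)=w(x^*u)$ for $x\in F$.
The vectors $(l+j)^*u_-$, $l\in\ZZ$, are pairwise non-proportional, since $j^*$
exchanges the two eigenlines. By interpolation,
\begin{equation}\label{span}
W_F\otimes\CC=\langle\, w(u):u\in U\,\rangle
=\langle\,(l+j)^*w(u_-):l\in\ZZ\,\rangle .
\end{equation}

\subsection{Lemma.}\label{onecycle}
If $z\cdot w(u_+)\neq0$ for some algebraic class $z\in H^{2n}(A,\QQ)$, then all
classes in $W_F$ are algebraic.

\ts
The complex span of the algebraic classes is stable under $End(A)$. The
eigenspaces of $(2+i)^*$ on $H^{2n}(A,\CC)$ are the spaces
$\wedge^r(M\otimes u_+)\otimes\wedge^{2n-r}(M\otimes u_-)$, because
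$(2+\sqrt{-1})/(2-\sqrt{-1})$ is not a root of unity. So this span contains the
components of $z$ in these spaces. By hypothesis, the component with $r=0$ is a
non-zero multiple of $w(u_-)$. Now use (\ref{span}).
\qed

\subsection{Proposition.}\label{cycles}
(Schoen \cite{S}, with Abdulali \cite{A}.)
On any quaternionic Prym $P$, all classes in $W_F$ are algebraic.

\ts
Let $G=\langle i\rangle$ and let $\chi$ be its character with $\chi(i)=\sqrt{-1}$.
We use complex coefficients and denote $\chi$-eigenspaces by a superscript. The
curve $B=\tC/G$ has genus $n+1$. As $G$ is abelian, $\tC\to B$ is the pull-back,
along an Abel--Jacobi map, of an isogeny $J'\to JB$ with kernel $G$. Let
$\iota:\tC\to J'$ be the resulting $G$-equivariant map. Let
$$
Y=Sym^{2n}B\times_{JB}J',
$$
a smooth projective variety on which $G$ acts through $J'$. We have maps
$$
P\stackrel{f}{\longleftarrow}\tC^{2n}\stackrel{\rho}{\longrightarrow}Y,\qquad
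f(x)=\sum\psi(x_s),\quad \rho(x)=\Bigl(\sum\bar x_s,\ \sum\iota(x_s)\Bigr),
$$
where $\bar x_s\in B$ is the image of $x_s$. The map $\rho$ is the quotient by
the group generated by the permutations of the factors and by the kernel $G_0$ of
the product map $G^{2n}\to G$.

We first transfer $w(u_+)$ to $Y$. The classes $v_r=\psi^*(m_r\otimes u_+)$ are
linearly independent in $H^1(\tC)^\chi$, and
$f^*w(u_+)=\prod_r\sum_sp_s^*v_r$, where the $p_s$ are the projections. Expand
this product. If a non-zero term has $d_s$ factors from the $s$-th copy of $\tC$,
then $0\leq d_s\leq2$ and $G^{2n}$ acts on it by
$(\chi^{d_1},\ldots,\chi^{d_{2n}})$. This character is trivial on $G_0$ exactly
when the $d_s$ are congruent modulo $4$, that is, when all are equal to $1$.
So the average of $f^*w(u_+)$ over $G_0$ is
$$
\delta=\sum_{\sigma\in S_{2n}}
p_{\sigma(1)}^*v_1\cup\ldots\cup p_{\sigma(2n)}^*v_{2n}.
$$
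This class is non-zero by the K\"unneth formula. It is invariant under
permutations, and each factor of $G^{2n}$ acts on it by $\chi$. Hence
$\delta=\rho^*\epsilon$ with $0\neq\epsilon\in H^{2n}(Y)^\chi$.

By Riemann--Roch, the fiber of $Y\to J'$ is a $\PP^n$ at each of the four points
over the canonical class of $B$. Over the complement $J^\circ$ of these points we
have a $\PP^{n-1}$-bundle $Y^\circ\to J^\circ$. Since $G$ acts on $J'$ by
translations, $H^*(J')^\chi=0$, and so $H^p_c(J^\circ)^\chi=0$ for $p\neq1$. The
Leray spectral sequence
$$
H_c^p(J^\circ)^\chi\otimes H^r(\PP^{n-1})\ \Longrightarrow\
H^{p+r}_c(Y^\circ)^\chi
$$
thus has only terms of odd total degree, and $H^{2n}_c(Y^\circ)^\chi=0$.
Consequently $\epsilon$ has a non-zero restriction to one of the four fibers
$Y_0\cong\PP^n$.

The class $\rho^*[Y_0]$ is algebraic and $G_0$-invariant. So $z=f_*\rho^*[Y_0]$ is
algebraic and
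$$
z\cdot w(u_+)=\rho^*[Y_0]\cdot f^*w(u_+)=\rho^*[Y_0]\cdot\rho^*\epsilon
=(\deg\rho)\int_{Y_0}\epsilon\ \neq\ 0 .
$$
Lemma \ref{onecycle} finishes the proof.
\qed

\subsection{Hodge classes.}\label{ring}
Let now $g=3$, so that $\dim M=8$. Following Abdulali \cite{A}, we determine the
Hodge classes by invariant theory. As $E\in\wedge^2(M\otimes U)$ is
$Q$-invariant, $E=\beta\otimes(u_+\wedge u_-)$ with $\beta\in S^2M$
non-degenerate. Hence the centralizer $Z$ of $Q$ in $Sp(16,\RR)$ is a real form
of $O(M,\beta)$.

The $SO(M)$-invariants in $\wedge^k(M\otimes U)$ are the image of those in
$M^{\otimes k}\otimes U^{\otimes k}$. By the first fundamental theorem
(\cite{W}, Theorem 2.9.A), the invariants in $M^{\otimes k}$ are spanned by tensor
products of copies of $\beta$ and of $\det=m_1\wedge\ldots\wedge m_8$, with the
factors permuted. The image of $\beta\otimes U^{\otimes2}$ is $\CC E$. The map on
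$\det\otimes\, U^{\otimes8}$ factors through $S^8U$, so its image is spanned by the
$w(u)$. By (\ref{span}), the ring $H^*(A,\CC)^{SO(M)}$ is generated by $E$ and
$W_F$.

Let $h_\tau\in so(M)$ be the element which acts as $p-r$ on $H^{p,r}(A_\tau)$.
A rational class is a Hodge class on $A_\tau$ if and only if $h_\tau$ kills it.
Since $Z$ acts on $\cD$, the complex span of all the $h_\tau$ is a non-zero ideal
of the simple Lie algebra $so(M)$, hence is $so(M)$. Thus a rational class which
is not $SO(M)$-invariant is a Hodge class only on a proper closed analytic subset
of $\cD$. We call $\tau$ very general if it avoids these countably many subsets.
This includes every $\tau$ for which the complexified Hodge group is $SO(8,\CC)$,
which is the meaning of `general' in the statement on Hodge classes in \cite{vGV}.

\subsection{Corollary.}\label{hodge}
Let $g=3$. The classes in $W_F$ are algebraic on $A_\tau$ for every $\tau\in\cD$.
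For very general $\tau$, all Hodge classes on $A_\tau$ are algebraic.

\ts
The set of $\tau$ at which a given rational class is algebraic is a countable
union of closed analytic subsets of $\cD$. Indeed, the relative Hilbert scheme has
countably many components, each proper over the base. For a class in $W_F$ this
union contains a non-empty open set, by Theorem \ref{dominant} and Proposition
\ref{cycles}. By Baire's theorem one of the analytic subsets has an interior
point, so it is all of the connected manifold $\cD$. This proves the first
statement. For very general $\tau$, every Hodge class is a polynomial in $E$ and
elements of $W_F$ by \ref{ring}, which proves the second.
\qed

\end{document}
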